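# Reconciling the Averages of the Conductance near the Anderson Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the typical conductance, the mean conductance and the mean resistance of the three dimensional Anderson model define localization lengths that diverge at the same disorder and with the same exponent. Consider an insulating cube whose side $L$ exceeds a fixed power of the localization length. Its typical conductance, the percentiles of its conductance and the moments of its resistance obey one common single parameter scaling law, with an error that is uniform up to the transition. Unlike in one dimension, the mean resistance grows at the typical rate. An anomalously small conductance has probability at most $\exp(-L^{3-\delta})$.

---

The scaling theory of localization [1] supposes that the dimensionless conductance $g$ of a cube determines its own change with the side $L$,

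$$\frac{d\ln g}{d\ln L}=\beta(g),\tag{1}$$

with $\beta\simeq\ln g$ in the insulator. Since $g$ fluctuates between samples, (1) has to be applied either to an average or to the distribution [2,3].

Slevin, Markoš and Ohtsuki [4] tested it for the three averages $\exp\langle\ln g\rangle$, $\langle g\rangle$ and $1/\langle R\rangle$, where $R=1/g$. Their simulations gave a common critical disorder and the compatible exponents $\nu=1.57$, $1.58$ and $1.54$. They later obtained similar results for percentiles [5]. Such agreement is not automatic. Typical and mean localization lengths have different exponents in chiral chains [6] and on random graphs [7].

In a weakly disordered chain $\langle R\rangle$ grows at twice the typical rate [2,8]. Ref. [4] left open whether the three dimensional insulator behaves similarly. Simulations and approximate theories have since indicated that its distribution is not log-normal [9] and resembles that of a directed polymer [10,11]. The rigorous theory [12,13] bounds transmission from above. The mean resistance requires a bound from below, which must survive destructive interference in all but exponentially rare samples.

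Our aim is to derive the agreement of the exponents, and to find the scaling law on the insulating branch with an error that stays controlled as the transition is approached.

We consider the Anderson Hamiltonian on the cubic lattice,

$$(H\psi)(x)=\sum_{y\sim x}\psi(y)+v_x\psi(x),$$

with independent $v_x$ uniform on $[-W/2,W/2]$. The Fermi energy $E$ is fixed, with $|E|<6$, and $W$ lies in a fixed compact interval of $(0,\infty)$. Positive constants $c,C$ do not depend on $W$ or on any length.

The sample is $\{1,\dots,L\}\times(\mathbb Z/L)^2$, periodic in the transverse directions. Perfect leads are attached to its end planes. Its Green function is $G=M^{-1}$, where $M=H-E+\Sigma+\Sigma'$. The self energies $\Sigma,\Sigma'$ act within the left and right end planes and are symmetric matrices of norm at most one. On these planes $\Gamma=-2\,\mathrm{Im}\,\Sigma$ and $\Gamma'=-2\,\mathrm{Im}\,\Sigma'$ are the Fourier multiplier

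$$\gamma(q)=\left[4-(E-2\cos q_2-2\cos q_3)^2\right]_+^{1/2}.$$

We use the two probe conductance per spin [14],

$$g=\mathrm{tr}\,tt^\dagger=\sum_iT_i,\qquad t=\Gamma'^{1/2}G\,\Gamma^{1/2},\qquad 1\ge T_1\ge T_2\ge\cdots.$$

We need a reference length. Let $|x|$ be the maximum norm, $Q_r(x)$ the cube of radius $r$ about $x$, and $Q_r=Q_r(0)$. Let $G_\Omega$ be the Green function of $H$ restricted to $\Omega\subset\mathbb Z^3$. Lemmas 2.2 and 2.3 of Ref. [13] give a constant $K$ such that, for $Q_r(x)\subset\Omega$ and $y\notin Q_r(x)$,

$$\langle|G_\Omega(x,y)|^{1/5}\rangle\le\theta(r)\max_{|z-x|\le r+1}\langle|G_\Omega(z,y)|^{1/5}\rangle,\qquad \theta(r)=Kr^4\sum_{|u|=r}\langle|G_{Q_r}(0,u)|^{1/5}\rangle.\tag{2}$$

Let $\xi$ be the smallest integer $r\ge2$ with $\theta(r)\le1/2$. The insulating phase is the set where $\xi<\infty$. This is the usual regime of exponentially decaying fractional moments [13]. Each $\theta(r)$ is continuous in $W$, and $\theta(r)<1$ already implies exponential decay. Hence $\xi\to\infty$ at any boundary point $W_c$ of this phase.

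**Theorem.** *For each $W$ in the insulating phase there is a length $\xi_t$ with the following properties. Given $0<\delta<1$, there are $A,\kappa>0$, independent of $W$, such that (i)–(iv) hold for all $L\ge\xi^A$.*

*(i) With probability at least $1-L^{-10}$, $-\ln g$ and all $-\ln T_i$ with $i\le L^{2-\delta}$ equal*

$$\frac{2L}{\xi_t}\left(1+O(L^{-\kappa})\right).\tag{3}$$

*(ii) The probability that $-\ln g>(2L/\xi_t)(1+L^{-\kappa})$ is at most $\exp(-L^{3-\delta})$.*

*(iii) Both $-\langle\ln g\rangle$ and $s^{-1}\ln\langle R^s\rangle$ equal (3), uniformly for $0<s\le L$.*

*(iv) $cL/\xi\le-\ln\langle g\rangle\le3L/\xi_t$.*

*(v) For large $\xi$,*

$$\xi\exp\left(-C\sqrt{\ln\xi\,\ln\ln\xi}\right)\le\xi_t\le C\xi.\tag{4}$$

The proof treats $D(x,y)=-\ln|G(x,y)|$ as a passage time. From first passage percolation we borrow concentration and reflection arguments [15,16], and the method of passing between scales near a threshold [17,18]. Tails of volume order are also known there [19], because parallel paths are independent. Quantum paths interfere, and the main step here is to replace that independence by a rank argument (Lemmas 4 and 5).

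We begin with the dependence on the site energies. Determinants were also treated as polynomials in these variables in Ref. [20].

**Lemma 1.** *Let $P\not\equiv0$ take values in a normed space and be affine in each of $n$ site energies. For any coefficient $p$ of $P$, and for $Z=\ln\|P\|$ and $|\lambda|\le1/4$,*

$$\langle\|P\|^{-1/2}\rangle\le C^n\|p\|^{-1/2},\qquad\langle e^{\lambda(Z-\langle Z\rangle)}\rangle\le e^{Cn\lambda^2}.\tag{5}$$

*Proof.* Let $f(v)=\|P_0+vP_1\|$ have maximum $F$ on $[-W/2,W/2]$. Suppose $f\le\epsilon F$ at both $v$ and $v'$. Then $\|P_1\||v-v'|\le2\epsilon F$, while $(1-\epsilon)F\le W\|P_1\|$. Therefore $\mathbb P(f\le\epsilon F)\le4\epsilon$.

Since $F\ge c\max(\|P_0\|,\|P_1\|)$, integrating one variable at a time gives the first bound. The same estimate and Jensen's inequality show that each martingale difference $X_j$ of $Z$ satisfies $\langle e^{|X_j|/2}\rangle\le C$, conditionally on the earlier variables. This gives the second bound. ∎

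By a *system* we mean the sample, a finite subset of $\mathbb Z^3$, or a fully periodic cube, possibly with sites removed. In each case $M$ is symmetric, bounded and almost surely invertible.

**Lemma 2.** *In any system, for fixed vectors $a,a'$,*

$$\mathbb P\left(|(a'^TG)(z)\,(Ga)(z)|>\lambda\,|a'^TGa|\right)\le C/\lambda,\tag{6}$$

$$\mathbb P(|G(x,y)|>\lambda)\le C/\lambda.\tag{7}$$

*Without leads, $\mathbb P(D(x,y)>\lambda)\le Ce^{-c\lambda}$ for neighbors $x,y$.*

*Proof.* The function $f=a'^TGa$ is a ratio of two affine functions of $v_z$, with derivative $-(a'^TG)(z)(Ga)(z)$. So $f'/f$ has at most two terms $\pm1/(v_z-\sigma)$, with $\sigma$ independent of $v_z$. This gives (6).

For $x=y$, (7) follows from $G(x,x)=1/(v_x-\sigma)$. The general case follows from (6) with $a=a'=\delta_x$ and $z=y$.

For the last claim, let $U$ consist of $x$, $y$ and their neighbors, and let $M_1$ be $M$ with $U$ removed. In $G(x,y)\det M$, the coefficient of $\prod_{z\in U\setminus\{x,y\}}v_z$ is $\pm\det M_1$. The ratio $\det M/\det M_1$ is a Schur complement determinant of order at most 12, involving boundedly many entries of $M_1^{-1}$. Now apply (5) and (7). ∎

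In particular, (6) is a triangle inequality:

$$D(x,y)\le D(x,z)+D(z,y)+X,\qquad\mathbb P(X>\lambda)\le Ce^{-\lambda}.\tag{8}$$

Iterating (2) gives $\langle|G_{Q_r}(0,u)|^{1/5}\rangle\le Ce^{-cr/\xi}$ for $|u|=r$. Suppose a system contains $Q=Q_r(x)$ away from its end planes, and put $G_Q(x,y)=0$ for $y\notin Q$. The resolvent identity, (7) and the Schwarz inequality give

$$\mathbb P\left(|G(x,y)-G_Q(x,y)|>e^{-cr/\xi}\right)\le Cr^2e^{-cr/\xi}.\tag{9}$$

Thus $G_{Q_r}$ converges almost surely to a Green function on $\mathbb Z^3$, which inherits these bounds.

We also use a cutoff identity. If $M\psi=0$ on a set whose indicator $\chi$ commutes with the self energies, then

$$\chi\psi=G\,[H,\chi]\,\psi.\tag{10}$$

When this set is $Q_r(x)$, we obtain

$$|\psi(x)|\le Cr^2\max|G(x,u)\psi(u')|.\tag{11}$$

The maximum is over neighbors $u,u'$, one inside and one outside the cube. Here $G$ may be the Green function on $\mathbb Z^3$ for any potential that agrees with the given one on the cube.

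We say that a statement holds *with high probability* (whp) on scale $n$ if, for every fixed $p$, it fails with probability at most $n^{-p}$ for large $n$. The statement may contain $b=B\ln n$, where the constant $B\ge100$ is chosen according to $p$. Polynomially many such statements hold simultaneously. For example, throughout a system of polynomial size, whp $\|G\|\le e^b$, $X\le b$ in (8), and $D\le b$ between neighbors.

We now define $\xi_t$. On $\mathbb Z^3$ let $m(y)=\langle D(0,y)\rangle$, and let $\mathbf e=(1,0,0)$. Lemma 2 gives

$$m(y+y')\le m(y)+m(y')+C,\qquad\langle D(0,y)^2\rangle\le C|y|^2\quad(y\ne0).$$

By subadditivity the following limit exists, and the inequality holds for every $n$:

$$\mu=\frac1{\xi_t}=\lim_{j\to\infty}\frac{m(j\mathbf e)}j\le\frac{m(n\mathbf e)+C}n.\tag{12}$$

By (9) and (12), $c/\xi\le\mu\le C$. This is the upper bound in (4). Adding $y$ to a reflected copy of itself gives

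$$2m(y)\ge m(2|y|\mathbf e)-C\ge2\mu|y|-C'.\tag{13}$$

**Lemma 3.** *Let $\alpha=1/400$, and let $n\ge\xi^{200}$ be even. On $\mathbb Z^3$, whp on scale $n$,*

$$D(0,y)\ge\mu|y|-Cn^{1-\alpha}\quad(0<|y|\le n),\qquad D(0,n\mathbf e)\le\mu n+Cn^{1-\alpha}.$$

*Proof.* Let $r=\lceil n^{1/50}\rceil\ge\xi^4$. Call $(x,x')$ a step if $|x-x'|\in\{r,r+1\}$. Give it the weight $-\ln|G_{Q_{r^2}(x)}(x,x')|$, clipped to $[r^{2/3},r^{3/2}]$. Whp, every step in $Q_{n^2}$ has $cr/\xi\le D\le Cbr$. By (9), its weight is then within 1 of $D$.

Let $T$ be the least weight of a chain of steps from $0$ to $Q_{r+1}(y)$. Then $T\le nr^{1/2}$, so an optimal chain has at most $nr^{-1/6}$ steps. By (8), whp

$$D(0,y)\le T+Cbnr^{-1/6}.$$

Conversely, suppose $|x-y|>r+1$. Equations (11) and (8) supply a step with

$$D(x,y)\ge D(x,x')+D(x',y)-Cb.$$

Each such step lowers $D(\cdot,y)$ by at least $r^{2/3}/2$. Since $D(0,y)\le Cbn$ and $D\ge-b$, this chain ends within $Cbnr^{-2/3}$ steps. Therefore $|D(0,y)-T|\le Cbnr^{-1/6}$ whp.

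We use Talagrand's inequality [16] in the following form. Suppose that for each configuration there are $w_z\ge0$, with $\sum w_z^2\le\sigma^2$, such that changing the energies on a set raises $T$ by at most the sum of $w_z$ over that set. Then $T$ deviates from its median by $\lambda$ or more with probability at most $4e^{-\lambda^2/4\sigma^2}$.

Take $w_z$ to be $r^{3/2}$ times the number of steps of an optimal chain that depend on $v_z$. The chain is self avoiding, so that number is at most $Cr^6$. Each step depends on at most $Cr^6$ sites. Hence $\sigma^2\le Cr^{15}n\le Cn^{1.3}$. Together with the second moment bound, this gives

$$|D(0,y)-m(y)|\le n^{1-\alpha}\quad\text{whp}.\tag{14}$$

The first claim follows from (13) and (14).

For the second, apply (11) four times, with radius $n/2-1$, to $G(\cdot,2n\mathbf e)$, starting at $0$. By (13) and (14), whp each application contributes at least $m(n\mathbf e)/2-Cn^{1-\alpha}$ to $D(0,2n\mathbf e)$. Thus

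$$m(2n\mathbf e)\ge2m(n\mathbf e)-Cn^{1-\alpha}.$$

Divide by $2n$ and sum over $n,2n,4n,\dots$. This gives $m(n\mathbf e)\le\mu n+Cn^{1-\alpha}$, and (14) completes the proof. ∎

We return to the sample. Let $\ell$ be an even integer nearest to $L^{\delta/20}$, and set

$$\rho=\ell^2,\qquad\epsilon=\ell^{-\alpha/2}.$$

For $A$ large and $L\ge\xi^A$, the size $L$ is large, $\ell\ge\xi^{200}$, and $\epsilon/\mu\le L^{-2\kappa}$ for some $\kappa>0$. Until Lemma 6, whp refers to scale $L$.

The upper bounds on $g$ come first. Let $\psi=G(\cdot,z)$ with $z$ in the left end plane, and let $U(p)=\max_{x_1\ge p}|\psi(x)|$. By (11) and Lemma 3, whp

$$|\psi(x)|\le e^{-(\mu-\epsilon)\ell}\max_{Q_\ell(x)}|\psi|\qquad(\ell<x_1\le L-\ell).$$

Applying (10) to the set $x_1\ge p$ gives

$$U(p)\le CL\,\|G\|\max_{x_1\in\{p-1,p\}}|\psi(x)|.\tag{15}$$

Hence $U(p+\ell+1)\le L^Ce^{-(\mu-\epsilon)\ell}U(p)$ for $p<L-2\ell$. Iteration yields

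$$\ln g\le-2(\mu-3\epsilon)L\quad\text{whp}.\tag{16}$$

For the mean, use (15) at the middle of the sample, (9) with $r=\lfloor L/4\rfloor$, and (7) for $\|G\|$. They show that $g\le e^{-cL/\xi}$ except with probability $e^{-cL/\xi}$. Since $g\le L^2$ always, the first inequality of (iv) follows.

For the lower bound we follow many channels at once. In the cross section take a square grid $S$ of spacing $\rho$, with $N=\lfloor L/\rho\rfloor^2$ points. Write $S_p=\{p\}\times S$. The grid defines $N$ lines parallel to the current.

On each line, mark the points with $x_1=\rho,\rho+\ell,\rho+2\ell,\dots$, up to at most $L+1-\rho$. Two consecutive marked points form a *link*. Put $\tau=(\mu+\epsilon)\ell$. Lemma 3, and (9) with $r=\lfloor\rho/3\rfloor$, give whp

$$|G(y,x)|\ge e^{-\tau}\ \text{ on links},\qquad|G(y,x)|\le L^{-3}e^{-\tau}\ \text{ for marked points on different lines}.\tag{17}$$

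**Lemma 4.** *Let $\mathcal B$ be the submatrix of $G\Gamma$ with rows $S_\rho$ and columns $S_1$. Whp, at most $N/10$ of its singular values are below $e^{-\epsilon L}$. The same holds for $G\Gamma'$ between the last marked plane and $S_L$.*

*Proof.* Choose a smooth even function $f\not\equiv0$ with $0\le f\le\gamma$. Its Fourier coefficients decay rapidly, so its multiplier restricted to $S_1$ is diagonally dominant. Hence $\det\Gamma(S_1,S_1)\ge c^N$.

The Cauchy–Binet and Jacobi formulas give

$$\det\mathcal B\,\det M=\sum_J\pm\det\Gamma(J,S_1)\,\det M(J^c,S_\rho^c),$$

where $J$ runs over the $N$ point subsets of the left end plane. Regard this as a polynomial in the $(\rho+1)L^2$ energies with $x_1\le\rho+1$.

Consider the monomial containing all these energies except those on the wires $\{1,\dots,\rho\}\times S$. Only $J=S_1$ contributes to it. Extracting its coefficient deletes the corresponding sites and isolates the wires. Each wire has lost its first row and last column, so it contributes a triangular matrix of determinant one. The coefficient is therefore $\pm\det\Gamma(S_1,S_1)\det M_1$, where $M_1$ is the restriction of $M$ to $x_1>\rho+1$.

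The Schur complement formula gives

$$|\det M/\det M_1|\le(C+C\|M_1^{-1}\|)^{(\rho+1)L^2}.$$

By (5) and (7), whp $|\det\mathcal B|\ge\exp(-\rho L^2\ln^2L)$ and $\|\mathcal B\|\le L^C$. So at most $C\rho L\ln^2L/\epsilon$ singular values are below $e^{-\epsilon L}$, and this number is $o(N)$. The right contact is treated identically. ∎

**Lemma 5.** *Let $k=\lfloor\epsilon^2N\rfloor$ and $Y=\frac12\sum_{i\le k}\ln T_i$. Whp, $Y\ge-k(\mu+11\epsilon)L$.*

*Proof.* For $j\le k$, let $\zeta_j,\zeta_j'$ be independent standard Gaussian vectors on $S_1$ and $S_L$. Set

$$a_j=\Gamma\zeta_j,\qquad a_j'=\Gamma'\zeta_j',\qquad\Delta_j=\det(a_i'^TGa_{i'})_{i,i'\le j},\qquad\Delta_0=1.$$

We show inductively that, whp, for all $j\le k$,

$$|\Delta_j/\Delta_{j-1}|\ge e^{-(\mu+10\epsilon)L}.\tag{18}$$

Let $\mathcal A,\mathcal A'$ have the first $j-1$ vectors $a_i,a_i'$ as columns, and define

$$G^\circ=G-G\mathcal A(\mathcal A'^TG\mathcal A)^{-1}\mathcal A'^TG.$$

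Then $\Delta_j/\Delta_{j-1}=a_j'^TG^\circ a_j$, and $G-G^\circ$ has rank less than $k$. Moreover, $G^\circ$ is the upper left block of the inverse of

$$\begin{pmatrix}M&\mathcal A\\ \mathcal A'^T&0\end{pmatrix}.$$

Each $v_z$ occurs in a single entry of this matrix, so the proof of (6) applies to $G^\circ$. Put $\psi=G^\circ a_j$ and $\psi'=(G^\circ)^Ta_j'$. Whp, for all $x,y$,

$$|\psi'(x)\psi(x)|\le e^b|\Delta_j/\Delta_{j-1}|,\qquad|G^\circ(y,x)\psi(x)|\le e^b|\psi(y)|.\tag{19}$$

Replacing $G$ by $G^\circ$ changes $\mathcal B$ by rank less than $k$. By Lemma 4 and interlacing, at most $k+N/10\le N/4$ rows of the new matrix have norm below $e^{-2\epsilon L}$. The vector $\zeta_j$ is independent of these rows. So whp $|\psi|\ge e^{-3\epsilon L}$ at the first marked point of at least $3N/4$ lines. The same holds for $\psi'$ at the last marked point.

Suppose (18) fails. By (19), on at least $N/2$ lines the function $\phi=\ln|\psi|$ then falls from at least $-3\epsilon L$ to at most $-(\mu+6\epsilon)L$. The interval between these levels has length $(\mu+3\epsilon)L$.

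Put $h=\tau/2+b$. Say that a link $(x,y)$ *jumps* the level $\lambda$ if

$$\phi(x)\ge\lambda+h,\qquad\phi(y)\le\lambda-h.$$

On each of these lines, every level in the interval is passed by some link. The levels that one link passes without jumping have measure at most $2h$. There are at most $L/\ell$ links, and $2hL/\ell\le(\mu+2\epsilon)L$. So each line jumps a subset of the interval of measure at least $\epsilon L$.

Averaging over $\lambda$, some level is jumped on at least $c\epsilon N>k$ lines. Choose links $(x_i,y_i)$ that jump it on $k$ distinct lines. By (19),

$$|G^\circ(y_i,x_{i'})|\le e^{b-2h}=e^{-\tau-b}\quad\text{for all }i,i'.$$

By (17), the $k\times k$ matrix $(G-G^\circ)(y_i,x_{i'})$ is then strictly diagonally dominant. It has rank $k$, a contradiction. This proves (18).

Finally, $\Delta_k$ is the determinant of $t$ compressed between matrices whose norms are at most $L^C$ whp. Hence $|\Delta_k|\le L^{Ck}e^Y$, and the lemma follows. ∎

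The advantage of $Y$ is that its fluctuations are shared among $k$ channels. In terms of the $k$th exterior power,

$$Y=\ln\|(\det M)\wedge^kt\|-\ln|\det M|.$$

By Jacobi's formula, both arguments are affine in each site energy. Lemma 1 and the Schwarz inequality give

$$\langle e^{\lambda(Y-\langle Y\rangle)}\rangle\le e^{CL^3\lambda^2}\qquad(|\lambda|\le1/8).\tag{20}$$

Since $\epsilon^2k^2/L\ge L^{3-\delta/2}$, it follows that

$$\mathbb P(|Y-\langle Y\rangle|>\epsilon kL)\le2e^{-c\epsilon^2k^2/L}\le\exp(-L^{3-\delta}).\tag{21}$$

Comparison with Lemma 5 gives $\langle Y\rangle\ge-k(\mu+12\epsilon)L$. Now $g\ge T_1\ge e^{2Y/k}$, so (21) proves (ii).

Taking $\lambda=-2s/k$ in (20), we obtain for $0<s\le L$

$$-\langle\ln g\rangle\le\frac1s\ln\langle R^s\rangle\le2(\mu+12\epsilon)L+\frac{CsL^3}{k^2}\le2(\mu+13\epsilon)L.$$

Equation (16) and $g\le L^2$ give $-\langle\ln g\rangle\ge2(\mu-4\epsilon)L$. This proves (iii), and Jensen's inequality completes (iv). Also, (16) and Lemma 5 give $\ln T_i\ge-2(\mu+25\epsilon)L$ whp for $i\le k/2$. Since $k/2\ge L^{2-\delta}$, this proves (i).

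It remains to prove the lower bound in (4). We take $\xi$ large and work on a fully periodic cube of side $\xi^2$. Choose $b=B\ln\xi$ so that the bounds listed after (11), for this system and its subcubes, fail with probability at most $\eta=\xi^{-100}$. For sets $I,J$, let $D(I,J)$ be the minimum of $D$ over $I\times J$.

**Lemma 6.** *If $\mathbb P(D(I,J)\le5b)\ge q\ge\xi^{-3}$, then $\mathbb P(D(I,J)>20b^2/q)\le\xi^{-50}$.*

*Proof.* Let $p(h)=\mathbb P(D(I,J)>h)$ for $h\ge0$. Let $\mathcal E$ be the event that $D(I,J)>h$ or $\|G\|>e^b$, including singular configurations.

Suppose that $D(I,J)>2h+5b$ and that (8) holds with $X\le b$. Then the sets

$$V=\{z:D(I,z)\le h+2b\},\qquad V'=\{z:D(z,J)\le h+2b\}$$

are disjoint, and $V$ does not meet $J$.

We claim that the energies on $V$ alone force $\mathcal E$. Let $\chi$ be the indicator of $V$, and let $\psi=G(\cdot,x)$ with $x\in I$. For any potential agreeing with the given one on $V$, the new Green function satisfies

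$$\tilde G\delta_x=\chi\psi+\tilde G(H-E)(1-\chi)\psi.$$

If $\|\tilde G\|\le e^b$, this is at most $C\xi^3e^{-h-b}<e^{-h}$ on $J$. The claim follows, and likewise for $V'$.

The van den Berg–Kesten–Reimer inequality states that the probability of two events being forced by disjoint sets of independent variables is at most the product of their probabilities. It holds for Borel events in finitely many real variables [21]. Hence

$$p(2h+5b)\le(p(h)+\eta)^2+\eta\le p(h)^2+4\eta.$$

Iterating $j$ times from $h=5b$ gives $p(10b\,2^j)\le(1-q)^{2^j}+4\eta\,2^j$. Choose $b/q\le2^j\le2b/q$. ∎

The surface $|x|=n$ consists of 24 quarter faces, each congruent to $\{x_1=n,\ 0\le x_2,x_3\le n\}$.

**Lemma 7.** *Let $1\le r\le n$ and $\bar n=(\lceil b\rceil+1)(2n+2)<\xi$. Let $F^r$ be the set of sites within distance $r$ of a quarter face $F$. Then*

$$\mathbb P(D(Q_r,F^r)\le5b)\ge c\,(r/bn)^2.$$

*Proof.* By the definition of $\xi$, $\theta(\bar n)>1/2$. So some boundary site $u$ has $\langle|G_{Q_{\bar n}}(0,u)|^{1/5}\rangle\ge c\xi^{-6}$. By (7) and the Paley–Zygmund inequality, with probability at least $\xi^{-14}$,

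$$|G_{Q_{\bar n}}(0,u)|\ge\xi^{-31},\qquad\|G_{Q_{\bar n}}\|\le e^b.\tag{22}$$

Call $z$ *open* if $|G_{Q_n(z)}(z,w)|\ge e^{-3b}$ for some $w$ with $|w-z|=n$. For $1\le j\le\lceil b\rceil$, let the $j$th shell consist of the sites with $|z|-j(2n+2)\in\{0,1\}$.

The event (22) requires an open site in every shell. Otherwise the resolvent identity bounds $G_{Q_{\bar n}}(\cdot,0)$ by $C\xi^2e^{-2b}$ on some shell. Applying (10) outside that shell then bounds it by $C\xi^3e^{-b}$ at $u$, contradicting (22).

Different shells involve disjoint sets of energies. So some shell contains an open site with probability at least $\xi^{-14/b}\ge1/2$. This shell can be covered by $C(bn/r)^2$ translates of $Q_{r-1}$. Hence $Q_{r-1}$ contains an open site $z$ with probability at least $c(r/bn)^2$.

On the periodic cube, the resolvent identity gives

$$\max_{|w-z|=n}|G_{Q_n(z)}(z,w)|\le Cne^b\max_{|w-z|\in\{n,n+1\}}|G(z,w)|.$$

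So $D(z,w)\le5b$ for some $w$ within distance $r$ of the surface $|x|=n$. Cubic symmetry gives the claim for each quarter face. ∎

Let $D_n$ be the maximum of $b$ and all $D(x,y)$ with $0<|x-y|\le n$. By Lemmas 6 and 7, with probability at least $1-\xi^{-40}$ the following holds for every $x$, every $F$ and all admissible $r,n$. There is a site $x'\in x+F$ with

$$D(x,x')\le2D_r+Cb^4(n/r)^2.$$

Suppose $|x-y|\le2n$. If a coordinate of $y-x$ exceeds $n$ in modulus, choose the face in that direction, and the quarter matching the signs of the other two coordinates. The move reduces that coordinate to at most $n$. It raises no other coordinate above the larger of $n$ and its previous modulus. At most three moves therefore bring us within $n$ of $y$, and

$$D_{2n}\le D_n+6D_r+Cb^4(n/r)^2.$$

Using this for $n=r,2r,\dots,2^{i-1}r$ gives

$$D_{2^ir}\le7iD_r+Cb^44^i.$$

Start from $D_1\le5b$, take $i=\lceil\sqrt{\ln\xi\ln\ln\xi}\,\rceil$, and repeat at most $1+(\log_2\xi)/i$ times. We reach the largest admissible power of two, $n\ge c\xi/\ln\xi$, with

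$$D_n\le\Theta=\exp\left(C\sqrt{\ln\xi\,\ln\ln\xi}\right).$$

Now use (9) with radius $\lfloor\xi^2/3\rfloor$. Except with probability $e^{-c\xi}$, the values of $G(0,n\mathbf e)$ on the periodic cube and on $\mathbb Z^3$ differ by at most $e^{-c\xi}$. Since $\Theta\ll\xi$ and $\langle D(0,n\mathbf e)^2\rangle\le Cn^2$, we obtain $m(n\mathbf e)\le\Theta+2$. By (12), $\mu\le C\Theta\ln\xi/\xi$. This proves (4) and completes the proof of the theorem. ∎

| $X$ | $\exp\langle\ln g\rangle$ | $\langle g\rangle$ | $1/\langle R\rangle$ |
|---|---|---|---|
| Weakly disordered chain [8] | $2L/\xi_t$ | $L/(2\xi_t)$ | $4L/\xi_t$ |
| Cube, $L\ge\xi^A$ | $2L/\xi_t$ | $L\,\xi_t^{-1+o(1)}$ | $2L/\xi_t$ |

*Table I. Leading behavior of $-\ln X$ for each average $X$. The $o(1)$ refers to $W\to W_c$.*

Table I summarizes the results, which have three consequences.

First, associate with each average the length $\xi_X=-2L/\ln X$. Then $\ln\xi_X/\ln\xi\to1$ as $W\to W_c$, uniformly for $L\ge\xi^A$. If any one of the three lengths diverges as $|W-W_c|^{-\nu+o(1)}$, all of them do, with the same $W_c$ and $\nu$. This is the agreement observed in Ref. [4].

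Second, the typical conductance, every fixed percentile and every $\langle R^s\rangle^{-1/s}$ with fixed $s>0$ share the same length $\xi_t$. Each satisfies

$$\ln X(2L)=2\ln X(L)\,[1+O(L^{-\kappa})],$$

which is the integrated form of (1) with $\beta=\ln X$. The error is uniform in $W$, so the law survives when $L$ and $\xi$ diverge together.

Third, the one dimensional behavior of $\langle R\rangle$ does not carry over. At least $L^{2-\delta}$ channels of the cube decay at the leading rate, and a very large resistance requires all of them to be suppressed. By (ii), this is less likely than any log-normal law with variance of order one or larger would predict.

How much of the scaling hypothesis remains open? Near the insulating fixed point, one parameter governs the distribution of $\ln g$ to leading order. We have not identified its smaller fluctuations, and for $\langle g\rangle$ we have the exponent but not the scaling function. We also used periodic transverse boundaries to exclude surface states, whereas Ref. [4] used fixed ones. Near the critical fixed point, we have neither proved that $\nu$ exists nor calculated it. We have no result on the metallic side. Convergence of the full distribution at a fixed finite value of $L/\xi$, as asked for in Ref. [4], still rests on numerical evidence [5].
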